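\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\cyl}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Fast dimension spectra on conformal repellers]{Fast dimension spectra for logarithmic singularities on conformal repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study potentials with finitely many logarithmic singularities, at arbitrary positions, over an arbitrary conformal repeller. At the quadratic scale, we determine the joint dimension spectrum of the lower and the upper limit, both for the Birkhoff sums and for the decay of conformal measures on small balls. So far this spectrum was known only for the Thue--Morse potential, and only for Hausdorff dimension. For measures, the Hausdorff and the packing spectrum are universal, up to the dimension of the repeller and one scaling constant. For Birkhoff sums they depend on the pressure function, and singular periodic orbits can cooperate: the Hausdorff spectrum may be strictly larger than what any one of them produces. The results cover the whole family of generalized Thue--Morse potentials.
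\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T$ be an expanding map and $\psi$ a potential with Birkhoff sums $S_n\psi=\sum_{i<n}\psi\circ T^i$. For H\"older continuous $\psi$, these sums grow at most linearly, the equilibrium measure of a ball is at least a power of its radius, and the thermodynamic formalism describes the level sets of both rates \cite{PW,PU}. Unbounded potentials allow faster rates, which need a different normalization; see \cite{KLRW} for an example. Logarithmic singularities appear whenever the weight $e^{\psi}$ of a transfer operator has zeros of finite order. The best studied case is the family
\[
\psi_c(x)=2\log|\sin\pi(x-c)|
\]
over the doubling map, whose equilibrium measures $\mu_c$ are the generalized Thue--Morse measures. Their multifractal analysis at the linear scale is known for $c=0$ \cite{BGKS} and for general $c$ \cite{FSS,GKS,GLS2}. A special role of periodic positions $c$ has been observed for large deviations \cite{NS}.

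Beyond the linear scale, the only dimension results for this family that we know of are due to Gohlke, Lamprinakis and Schmeling \cite{GLS}, and they concern $c=0$. Let $\Delta=\{(A,B):0\le A\le B\le 1\}$. By \cite[Prop.~1.2]{GLS}, every non-dyadic point $x$ has a pair $(A,B)\in\Delta$ such that the lower and upper limits are
\begin{equation}\label{EQ:TM}
A,\ \frac{B}{1-B}\quad\text{for}\quad\frac{-S_n\psi_0(x)}{n^2\log2},
\qquad\quad
\frac{A}{1+A},\ B\quad\text{for}\quad\frac{-\log\mu_0(B(x,2^{-n}))}{n^2\log 2}.
\end{equation}
Their main theorem \cite[Thm.~1.5]{GLS} states that the points whose pair lies in $S\subset\Delta$ form a set of Hausdorff dimension $\sup_Sf$. Here $f$ is the first of the two functions
\[
f(A,B)=\frac{\sqrt{AB+B-A}-B}{\sqrt{AB+B-A}+\sqrt{AB}},
\qquad
f^*(A,B)=\frac{\sqrt{AB+B-A}-A}{\sqrt{AB+B-A}+\sqrt{AB}},
\]
with $f(0,0)=f^*(0,0)=1$. The proof is written in terms of binary digits. It uses that the map is linear and that the singularity is a fixed point. We remove these restrictions, and we also compute packing dimensions, which are governed by $f^*$.

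Let $(X,d)$ be an infinite compact metric space and let $T\colon X\to X$ be continuous, open and topologically mixing. We call $(X,T)$ a \emph{conformal repeller} if there are a H\"older continuous function $\varphi>0$ and $\vartheta>0$ such that
\[
\log\frac{d(Tx,Ty)}{d(x,y)}=\varphi(x)+O\bigl(d(x,y)^{\vartheta}\bigr)
\]
for all sufficiently close $x\ne y$. Examples are $C^{1+\vartheta}$ expanding circle maps, Julia sets of hyperbolic rational maps (in an adapted metric) and mixing subshifts of finite type. Let $P(s)$ be the topological pressure of $-s\varphi$. Its unique zero is $\delta=\dim_HX=\dim_PX>0$. We consider Borel potentials
\[
\psi(x)=\sum_{c\in Z}\gamma_c\log d(x,c)+O(1),
\]
where $Z\subset X$ is an arbitrary non-empty finite set and the \emph{orders} $\gamma_c$ are non-zero real numbers. The points whose orbit meets $Z$ form a countable set $\mc D$. The periodic orbits $O_1,\dots,O_J$ that meet $Z$ are called \emph{cycles}, and $J=0$ is allowed. We write $p_j$ for the minimal period of $O_j$, $\lambda_j$ for the mean of $\varphi$ along $O_j$, and $\Gamma_j=\sum_{c\in Z\cap O_j}\gamma_c$. Empty suprema and the dimension of the empty set are $0$.

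We begin with measures. A Borel probability measure $\mu$ is \emph{conformal} for $\psi$ if, for some $\Lambda>0$,
\[
\int\sum_{Ty=x}e^{\psi(y)}h(y)\dd\mu(x)=\Lambda\int h\dd\mu
\]
for all bounded Borel functions $h$. This includes the $g$-measures \cite{Keane} for $g=e^\psi$. Let $E_\mu(S)$ be the set of $x\notin\mc D$ for which the pair of lower and upper limit of
\begin{equation}\label{EQ:mu-ratio}
\frac{-\log\mu(B(x,r))}{(\log r)^2},\qquad r\to0,
\end{equation}
belongs to $S$.

\begin{theorem}\label{THM:measure}
Assume that all orders are positive and that $\mu$ is a conformal measure with full support. If there is no cycle, then \eqref{EQ:mu-ratio} tends to $0$ for every $x$. Otherwise, let
\[
\kappa=\max_j\frac{\Gamma_j}{2p_j\lambda_j}.
\]
The pairs $(\alpha,\beta)$ of lower and upper limits that occur on $X\setminus\mc D$ are exactly those with $0\le\beta\le\kappa$ and $0\le\alpha\le\kappa\beta/(\kappa+\beta)$. For every set $S$ of such pairs,
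\[
\dim_HE_\mu(S)=\delta\sup_{(\alpha,\beta)\in S}f\Bigl(\frac{\alpha}{\kappa-\alpha},\frac\beta\kappa\Bigr),
\qquad
\dim_PE_\mu(S)=\delta\sup_{(\alpha,\beta)\in S}f^*\Bigl(\frac{\alpha}{\kappa-\alpha},\frac\beta\kappa\Bigr).
\]
\end{theorem}

The setting of \cite{GLS} is the full $2$-shift with $Z=\{0^\infty,1^\infty\}$ and both orders equal to $2$. In that case, the formula for $\dim_H$ is \cite[Thm.~1.5]{GLS}, and the one for $\dim_P$ is new.

Birkhoff sums are not universal in this sense. For a set $S$ of pairs $-\infty\le\alpha\le\beta\le\infty$, let
\[
E(S)=\Bigl\{x\notin\mc D:\Bigl(\liminf_{n\to\infty}\frac{-S_n\psi(x)}{n^2},\ \limsup_{n\to\infty}\frac{-S_n\psi(x)}{n^2}\Bigr)\in S\Bigr\},
\]
and write $E(\alpha,\beta)$ if $S$ is a single pair. Put $\kappa_j=\Gamma_j\lambda_j/(2p_j)$ and call the cycle $j$ \emph{positive} if $\kappa_j>0$. For a positive cycle and $0\le\alpha\le\beta\le\infty$, let
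\[
\alpha_j=\frac{\alpha}{\kappa_j},\qquad\beta_j=\frac{\beta}{\kappa_j+\beta}\quad(\beta_j=1\text{ if }\beta=\infty),
\]
and call it \emph{admissible} if $\alpha_j\le\beta_j$. For $\theta\in[0,1]$, let $D_j(\theta)$ be the unique solution $s\in[0,\delta]$ of
\begin{equation}\label{EQ:D}
\theta P(s)=(1-\theta)s\lambda_j .
\end{equation}

The Hausdorff spectrum involves all cycles at once. Fix $0<\alpha\le\beta<\infty$ and $s\in(0,\delta)$. For each positive cycle, define
\[
w_j=1+\frac{s\lambda_j}{P(s)},\qquad
\ell_j=\frac{\beta+\sqrt{(\beta+\kappa_j)(\beta-\alpha)}}{\kappa_j},\qquad
M_j(\ell,\xi)=\frac{\xi+w_j\ell}{\sqrt{1+\kappa_j\ell^2/\alpha}} .
\]
A \emph{move} is a pair $(j,\ell)$ with $0<\ell\le\ell_j$. It is \emph{full} if $\ell=\ell_j$, and it is \emph{available} at $\xi\in(0,1)$ if $\xi+(w_j-1)\ell\le1$. Let $U$ be the set of $\xi$ such that $M_j(\ell,\xi)\le\xi$ for some available move. We will see that only the longest available move for each $j$ has to be tested. We call $s$ \emph{sustainable} if the full move of some admissible cycle $i$ is available at a point $\xi$ such that the closed segment between $\xi$ and $M_i(\ell_i,\xi)$ lies in $U$.

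These definitions have a simple meaning. An orbit that follows $O_j$ for a time $\ell$ adds $\kappa_j\ell^2$ to $-S_n\psi$, and in dimension $s$ it pays a cost $w_j\ell$ for this. The total cost must not exceed the elapsed time, and $M_j$ updates their ratio $\xi$. A full move produces the peak $\beta$, and moves in $U$ recover from it. Now set $H(0,0)=\delta$, $H(\alpha,\infty)=0$ for $\alpha\ge0$, and
\[
H(\alpha,\beta)=\begin{cases}
\max\{D_j(1-\sqrt{\beta_j}\,):j\text{ positive}\},&0=\alpha<\beta<\infty,\\
\sup\{s:s\text{ is sustainable}\},&0<\alpha\le\beta<\infty.
\end{cases}
\]
If $H^-$ denotes the same function for $-\psi$, we extend $H$ by $H(\alpha,\beta)=H^-(-\beta,-\alpha)$ for $\beta<0$ and by $H(\alpha,\beta)=\min\{H(0,\beta),H^-(0,-\alpha)\}$ for $\alpha<0\le\beta$.

\begin{theorem}\label{THM:Hausdorff}
For orders of arbitrary signs and every $S$, we have $\dim_HE(S)=\sup_SH$.
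\end{theorem}

In many cases $H$ has a closed form, but not always.

\begin{prop}\label{PROP:closed}
For $0<\alpha\le\beta<\infty$,
\begin{equation}\label{EQ:single}
H(\alpha,\beta)\ge\max\bigl\{D_j\bigl(f(\alpha_j,\beta_j)\bigr):j\text{ admissible}\bigr\}.
\end{equation}
Equality holds if, among the positive cycles, one has both the largest $\kappa_j$ and the smallest $\lambda_j$. This is the case if there is only one of them, or if $\varphi$ is constant. There are examples with two cycles for which the inequality is strict.
\end{prop}

For packing dimension, one cycle is always enough.

\begin{theorem}\label{THM:packing}
\begin{enumerate}
\item If $\alpha>0$ for all $(\alpha,\beta)\in S$, then
\[
\dim_PE(S)=\sup_{(\alpha,\beta)\in S}\max\bigl\{D_j\bigl(f^*(\alpha_j,\beta_j)\bigr):j\text{ admissible}\bigr\}.
\]
\item If $\alpha\le0\le\beta$, and each non-zero number among $\alpha,\beta$ has the sign of some $\kappa_j$, then $\dim_PE(\alpha,\beta)=\delta$.
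\item If all orders are positive, then $\dim_PE(0,\beta)=\delta$ for all $\beta\in[0,\infty]$, even if there is no cycle.
\end{enumerate}
\end{theorem}

The case $\beta<0$ follows by passing to $-\psi$. Theorem~\ref{THM:packing} is complete when the orders have a common sign. For mixed signs, its last assertion can fail; see Remark~\ref{REM:signs}.

For the doubling map we have $D_j(\theta)=\theta$, and $\mu_c$ has full support unless $c=1/2$ \cite{BCEG}. This gives the following.

\begin{coro}
Let $c$ have minimal period $p$ under the doubling map, and let $(A,B)\in\Delta$. Replace $\psi_0$, $\mu_0$ and $\log2$ in \eqref{EQ:TM} by $\psi_c$, $\mu_c$ and $(\log 2)/p$. Then each of the two level sets described there has Hausdorff dimension $f(A,B)$ and packing dimension $f^*(A,B)$. If $c$ is not periodic, then $S_n\psi_c(x)=o(n^2)$ outside a set of Hausdorff dimension $0$, and, for $c\neq1/2$, $\log\mu_c(B(x,2^{-n}))=o(n^2)$ for all $x$.
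\end{coro}

Non-periodic singularities may have non-trivial spectra at slower scales, depending on their recurrence. We do not address this question.

Three ideas in our proofs come from \cite{GLS}: the two parabolic interpolations in \eqref{EQ:Q}, the geometric arrangement of long blocks, and a renormalized block density, of which $\xi$ is a weighted version. Geometric arrangements were used earlier by Bugeaud and Liao \cite{BL}. Equations like \eqref{EQ:D} are familiar from shrinking targets \cite{HV}. Reading both dimensions off the upper and lower limits of one density in a continuous model is in the spirit of \cite{DFSU}. A Gibbs-type relation for $\mu_c$, related to Lemma~\ref{LEM:measure}, appears in \cite{GKS}.

\section{Birkhoff sums and the measure of small balls}

We write $u\asymp v$ if $u/v$ is bounded away from $0$ and $\infty$. The two spectra use different notions of time, which we treat together. Let $\tau=\varphi$ in the proof of Theorem~\ref{THM:measure} and $\tau=1$ otherwise, and call $t_n=S_n\tau(x)$ the \emph{clock} of $x$. Let $\tau_j$ be the mean of $\tau$ along $O_j$. Given $s\in(0,\delta)$, put $q=\delta-s$ if $\tau=\varphi$ and $q=P(s)$ if $\tau=1$. Then $\chi=-s\varphi-q\tau$ has zero pressure. We extend the earlier notation by
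\[
\kappa_j=\frac{\Gamma_j\lambda_j}{2p_j\tau_j^2},\qquad w_j=1+\frac{s\lambda_j}{\tau_jq}.
\]
Each $w_j$ is strictly increasing in $s$. For $\tau=\varphi$, we have $\max_j\kappa_j=\kappa$ and $w_j=\delta/(\delta-s)$. For $\theta\in[0,1]$,
\begin{equation}\label{EQ:threshold}
w_j(1-\theta)\le1\quad\Longleftrightarrow\quad
s\le\begin{cases}\delta\theta,&\tau=\varphi,\\ D_j(\theta),&\tau=1.\end{cases}
\end{equation}

We use the following standard facts on open distance-expanding maps; see \cite[Ch.~4, 5, 9]{PU}.
\begin{enumerate}
\item[(F1)] For a small fixed $\rho>0$, the map $T^n$ sends $V_n(x)=\{y:d(T^iy,T^ix)<\rho,\ 0\le i\le n\}$ bijectively onto $B(T^nx,\rho)$ and multiplies distances there by $\asymp e^{S_n\varphi(x)}$. The set $V_n(x)$ lies between two balls around $x$ of radius $\asymp e^{-S_n\varphi(x)}$. The $n$-th Birkhoff sum of a H\"older function varies by $O(1)$ on $V_n(x)$.
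\item[(F2)] Some measure on $X$ gives mass $\asymp r^\delta$ to every ball of radius $r\le1$.
\item[(F3)] A fine Markov partition yields a coding $\pi\colon\Sigma\to X$ by a mixing subshift of finite type. Let $\wv$ be a word of length $n$ and $x\in\cyl\wv:=\pi[\wv]$. Then $\cyl\wv\subset V_n(x)$, and $\cyl\wv$ contains a ball of radius $\asymp e^{-S_n\varphi(x)}$. Disjoint cylinders have images with disjoint interiors. There is a Gibbs measure $\nu_0$ on $\Sigma$ with $\nu_0[\wv]\asymp e^{S_n\chi(x)}$.
\end{enumerate}
Let $\mc C_r$ be the set of words with $\diam\cyl\wv\le r$ that have no proper prefix with this property. Comparing volumes by (F2), we see that a ball of radius $O(r)$ meets $O(1)$ sets $\cyl\wv$ with $\wv\in\mc C_r$, and that $V_n(x)$ meets $O(1)$ sets $\cyl\wv$ with $|\wv|=n$.

Let $\mc O=\bigcup_jO_j$ and $Z^*=Z\cup\mc O$. For $c\in Z^*$, define the \emph{depth} $z_i^c(x)=\log^+(1/d(T^ix,c))$. Then $-S_m\psi=\sum_{i<m}\sum_{c\in Z}\gamma_cz_i^c+O(m)$. For $m\le n$, we also need the truncated sum
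\[
G_{m,n}(x)=\sum_{i<m}\sum_{c\in Z}\gamma_c\min\{z_i^c(x),\,S_{n-i}\varphi(T^ix)\}.
\]
If $y\in V_n(x)$ and $r_i=e^{-S_{n-i}\varphi(T^ix)}$, then $d(T^iy,T^ix)=O(r_i)$. Hence $\max\{d(T^iy,c),r_i\}\asymp\max\{d(T^ix,c),r_i\}$. This gives the first of the following estimates, and the others are immediate:
\begin{equation}\label{EQ:G}
G_{m,n}(y)-G_{m,n}(x)=O(m),\quad G_{m,n+1}-G_{m,n}=O(m),\quad G_{n+1,n+1}-G_{n,n}=O(n).
\end{equation}

\begin{lemma}\label{LEM:measure}
Under the assumptions of Theorem~\ref{THM:measure}, if $r\asymp e^{-S_n\varphi(x)}$, then
\[
-\log\mu(B(x,r))=G_{n,n}(x)+O(n\log n).
\]
\end{lemma}

\begin{proof}
By (F1) and \eqref{EQ:G}, it suffices to prove this for $V_n(x)$ in place of $B(x,r)$. For $y\in B(T^nx,\rho)$, let $y'$ be its preimage in $V_n(x)$. Conformality gives
\[
\mu(V_n(x))=\Lambda^{-n}\int_{B(T^nx,\rho)}e^{S_n\psi(y')}\dd\mu(y).
\]
Since the orders are positive, $-S_n\psi(y')\ge G_{n,n}(y')-O(n)\ge G_{n,n}(x)-O(n)$. This is one of the two inequalities.

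For the other, let $\eps_n=n^{-2/\delta}$. For $i<n$ and $c\in Z$, the set of $y$ with $d(T^iy',c)<\eps_nr_i$ has diameter $O(\eps_n)$. The $\eps_n$-neighbourhoods of these $n|Z|$ sets have total mass $O(1/n)$ for the measure in (F2). For large $n$, there is thus a ball of radius $\eps_n$ in $B(T^nx,\rho)$ that misses all of these sets. On this ball, truncation changes each depth of $y'$ by $O(\log n)$, so $-S_n\psi(y')\le G_{n,n}(x)+O(n\log n)$. Let $\Phi(t)$ be the supremum of $-\log\mu(B(y,e^{-t}))$ over $y\in X$. It is finite, by compactness and full support. We have shown that
\[
-\log\mu(V_n(x))\le G_{n,n}(x)+O(n\log n)+\Phi\bigl(\tfrac2\delta\log n\bigr).
\]
As $G_{n,n}=O(n^2)$, this implies $\Phi(t)\le Kt^2+\Phi(K\log t)$ for some $K$ and all large $t$. By induction, $\Phi(t)=O(t^2)$. Hence the last term above is $O(\log^2n)$.
\end{proof}

\begin{lemma}\label{LEM:nonperiodic}
If $c\in Z$ is not periodic and $K>0$, then $\sum_{i<n}\min\{z_i^c(x),Kn\}=o(n^2)$, uniformly in $x$.
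\end{lemma}

\begin{proof}
Given $N$, choose $\eps\in(0,1)$ such that $B(c,\eps)$ is disjoint from its first $N$ images. The sum is at most $n\log(1/\eps)+(n/N+1)Kn$.
\end{proof}

The contribution of the cycles is recorded by a \emph{schedule}. This is a locally finite, increasing sequence of disjoint bounded intervals $[a_k,b_k)\subset[0,\infty)$, called \emph{blocks}, each with a \emph{type} $j_k\in\{1,\dots,J\}$. A time is \emph{free} if it lies in no open interval $(a_k,b_k)$. We set
\begin{equation}\label{EQ:Q}
\begin{aligned}
Q^\mu(t)&=\sum_{a_k<t}\kappa_{j_k}\bigl(\min\{t,b_k\}-a_k\bigr)^2,\\
Q^\psi(t)&=\sum_{a_k<t}\kappa_{j_k}\bigl((b_k-a_k)^2-(b_k-t)_+^2\bigr),
\end{aligned}
\end{equation}
and we define the \emph{cost} $C(t)=\sum_{a_k<t}w_{j_k}(\min\{t,b_k\}-a_k)$. At free times, $Q^\mu$ and $Q^\psi$ have a common value $Q(t)$, and we put $y(t)=\sqrt{\max\{Q(t),0\}}$.

Fix $\eps_0>0$ that is small compared with $\rho$ and with the distances within $Z^*$. A \emph{run} of $x\notin\mc D$ is a maximal integer interval $[i_0,i_1)$ on which $d(T^ix,\mc O)<\eps_0$. During a run the orbit follows a single cycle $O_j$, and the run is finite because $x\notin\mc D$. At time $i_1$ the distance to $O_j$ is $\asymp1$. So if $i$ belongs to the run and $c\in O_j$ is the point close to $T^ix$, then (F1) gives $T^ix\in V_{i_1-i}(c)$ and
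\begin{equation}\label{EQ:depth}
z_i^c=S_{i_1-i}\varphi(T^ix)+O(1)=\lambda_j(i_1-i)+O(1).
\end{equation}
The other depths are $O(1)$. Let $a=t_{i_0}$ and $b=t_{i_1}$, so that $t_i=a+\tau_j(i-i_0)+O(1)$. Summing over one period at a time, we get for $i_0\le m\le i_1$
\begin{equation}\label{EQ:run}
\sum_{i_0\le i<m}\sum_{c\in Z}\gamma_cz_i^c=\kappa_j\bigl((b-a)^2-(b-t_m)^2\bigr)+O(b-a).
\end{equation}
The \emph{schedule of $x$} consists of the blocks $[t_{i_0},t_{i_1})$ of the runs with $i_1-i_0\ge\sqrt{i_0}$. Only $O(\sqrt n)$ of these runs begin before time $n$.

\begin{prop}\label{PROP:model}
For $x\notin\mc D$ and its schedule, $G_{n,n}(x)=Q^\mu(t_n)+o(n^2)$. Moreover, for fixed $K$,
\[
-S_m\psi(x)=Q^\psi(t_m)+o(n^2),
\]
uniformly for all $m\le n$ such that $z_i^c(x)\le Kn$ whenever $i<m$ and $c\in Z^*$.
\end{prop}

\begin{proof}
In both sums, the non-periodic singularities contribute $o(n^2)$ by Lemma~\ref{LEM:nonperiodic}. The periodic ones contribute $O(n)$ outside the runs and $O(n^{3/2})$ on the discarded runs. To the remaining runs we apply \eqref{EQ:run}. In the second sum, \eqref{EQ:depth} shows that the last run has length $O(n)$, so the errors add up to $O(n)$. In the first sum, \eqref{EQ:depth} shows that truncation amounts to ending the last run at time $n$.
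\end{proof}

Let $\mc N$ be the union of $\mc D$ and the set of $x$ for which $z_i^c(x)/i$ is unbounded for some $c\in Z^*$. There is a constant $L$ such that $\{z_i^c>Ki\}$ is covered, for large $i$, by $e^{Li}$ balls of radius $O(e^{-Ki})$ around the points of $T^{-i}c$. Hence $\dim_H\mc N\le L/K$ for every $K$, that is, $\dim_H\mc N=0$.

We conclude that for $x\notin\mc D$, the lower and upper limits of \eqref{EQ:mu-ratio} are those of $Q^\mu(t)/t^2$. For $x\notin\mc N$, the lower and upper limits of $-S_n\psi(x)/n^2$ are finite and equal to those of $Q^\psi(t)/t^2$.

\section{Accumulation points along schedules}

This section is elementary. For $(A,B)\in\Delta\setminus\{(0,0)\}$, consider the continuous function
\[
e(A,B)=\frac{\sqrt{AB+B-A}+\sqrt{AB}}{\sqrt A+\sqrt B},
\qquad\text{so that}\quad 1-f=\frac{\sqrt B}{e},\quad1-f^*=\frac{\sqrt A}{e}.
\]
It measures how fast a block can increase $y$.

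\begin{lemma}\label{LEM:block}
Let $0\le a<b$ and $y_0,y_1\ge0$ satisfy $y_0\ge\sqrt A\,a$, $y_1\le\sqrt B\,b$ and $y_1^2-y_0^2\le(b-a)^2$. Then $y_1-y_0\le e(A,B)(b-a)$. Equality holds if all three hypotheses are equalities.
\end{lemma}

\begin{proof}
Write $\ell=b-a$ and $y_1-y_0=r\ell$, where we may assume that $r>0$. The third hypothesis gives $2y_0\le\ell(1/r-r)$. The first two give $\sqrt A\,y_1\le\sqrt B\,y_0+\sqrt{AB}\,\ell$, that is, $\sqrt A(r-\sqrt B)\ell\le(\sqrt B-\sqrt A)y_0$. Together,
\[
(\sqrt A+\sqrt B)r^2-2\sqrt{AB}\,r-(\sqrt B-\sqrt A)\le0,
\]
with equality if the hypotheses are equalities. The only positive root of this polynomial is $e(A,B)$.
\end{proof}

On a block $[a,a+\ell)$ of type $j$, we have $Q^\psi(a+v)=Q(a)+\kappa_j(2\ell v-v^2)$. The next lemma locates the peak of $Q^\psi(t)/t^2$.

\begin{lemma}\label{LEM:peak}
Let $\kappa_j,\beta,a>0$ and $Q_0\le\beta a^2$, and put
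\[
L=\frac{\beta a+\sqrt{(\beta+\kappa_j)(\beta a^2-Q_0)}}{\kappa_j}.
\]
Then $Q_0+\kappa_j(2\ell v-v^2)\le\beta(a+v)^2$ holds for all $v\in[0,\ell]$ if and only if $\ell\le L$. If $Q_0<\beta a^2$ and $\ell\le L$, then equality occurs for some $v$ if and only if $\ell=L$. Moreover, $Q_0+\kappa_jL^2=\kappa_j\beta_j(a+L)^2$.
\end{lemma}

\begin{proof}
The difference of the two sides is $(\beta+\kappa_j)v^2-2(\kappa_j\ell-\beta a)v+\beta a^2-Q_0$. If $\kappa_j\ell\le\beta a$, it increases for $v\ge0$. Otherwise, it has its minimum at a point of $(0,\ell)$, with value $\beta a^2-Q_0-(\kappa_j\ell-\beta a)^2/(\beta+\kappa_j)$. For $\ell=L$ this value is zero, which rearranges to the last identity.
\end{proof}

We will often rescale time by a factor, multiplying $C$ by this factor and $Q$ by its square. Suppose that $\alpha>0$ and $\alpha t^2\le Q^\psi(t)\le\beta t^2$ on a block of positive type $j$. If we rescale it so that $Q(a)=\alpha$, then $a\le1$. Since $L$ increases with $a$, Lemma~\ref{LEM:peak} gives
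\begin{equation}\label{EQ:length}
b-a\le\ell_j .
\end{equation}

Call a schedule \emph{tame} if $\inf_kb_k/a_k>1$ and $b_k=O(a_k^{5/4})$. The following is the pattern used in \cite{GLS}.

\begin{lemma}\label{LEM:pattern}
Let $\kappa_j>0$ and $(A,B)\in\Delta$. There is a tame schedule with blocks of type $j$, for which the lower and upper limits are
\[
\frac{A}{1+A},\,B\ \text{ for }\frac{Q^\mu(t)}{\kappa_jt^2},\qquad
A,\,\frac B{1-B}\ \text{ for }\frac{Q^\psi(t)}{\kappa_jt^2},\qquad
w_j(1-f^*),\,w_j(1-f)\ \text{ for }\frac{C(t)}t,
\]
where $f$ and $f^*$ are evaluated at $(A,B)$.
\end{lemma}

\begin{proof}
For $B=0$, take the empty schedule. Otherwise, normalize $\kappa_j=1$. Put $B_k=\min\{B,k/(k+1)\}$, $A_k=Q(a_k)/a_k^2$ and $a_1=1$. Let $b_k=(1+\ell)a_k$, where $\ell$ is the larger root of $A_k+\ell^2=B_k(1+\ell)^2$, and let
\[
a_{k+1}=b_k\max\Bigl\{1,\sqrt{B_k/\max\{A,1/k\}}\Bigr\}.
\]
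By induction, $A_k\le B_k=Q(b_k)/b_k^2$, and $(A_k,B_k)\to(A,B)$. Also, $B_k/(1-B_k)\le\ell\le2/(1-B_k)=O(k)$, so the schedule is tame.

On the $k$-th block, $Q^\mu(t)/t^2=(A_k+v^2)/(1+v)^2$ for $t=(1+v)a_k$. This has its minimum $A_k/(1+A_k)$ at $v=A_k\le\ell$, and its maximum at an endpoint. Likewise, $Q^\psi(t)/t^2=(B_k-v^2)/(1-v)^2$ for $t=(1-v)b_k$. This has its maximum $B_k/(1-B_k)$ at $v=B_k\le\ell/(1+\ell)$, and its minimum at an endpoint. Between blocks both ratios decrease, and the first two claims follow.

By the equality case of Lemma~\ref{LEM:block}, $C(t)\sim w_jy(t)/e(A,B)$ at free times. As $C(t)/t$ increases on blocks and decreases between them, its extreme limits are attained along $(a_k)$ and $(b_k)$.
\end{proof}

We now collect some properties of moves. Let $0<\alpha\le\beta<\infty$ and $R_j(\ell)=\sqrt{1+\kappa_j\ell^2/\alpha}$. The map $M_j(\ell,\cdot)$ is an increasing affine contraction with fixed point
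\begin{equation}\label{EQ:eta}
\eta_j(\ell)=\frac{w_j\ell}{R_j(\ell)-1}=w_j\biggl(\frac{\alpha}{\kappa_j\ell}+\sqrt{\Bigl(\frac{\alpha}{\kappa_j\ell}\Bigr)^2+\frac{\alpha}{\kappa_j}}\,\biggr).
\end{equation}
Thus $M_j(\ell,\xi)\le\xi$ if and only if $\xi\ge\eta_j(\ell)$. Since $\eta_j$ is decreasing, it suffices to test the longest available moves in the definition of $U$. Since $\eta_j(\ell)\to\infty$ as $\ell\to0$, the set $U$ is compact. Furthermore,
\begin{equation}\label{EQ:growth}
M_j(\ell,\xi)\le\xi\le1\quad\Longrightarrow\quad R_j(\ell)\ge1+\ell .
\end{equation}
By Lemmas~\ref{LEM:peak} and~\ref{LEM:block}, full moves satisfy
\begin{equation}\label{EQ:full}
R_j(\ell_j)=(1+\ell_j)\sqrt{\frac{\beta_j}{\alpha_j}},\qquad\text{and}\qquad
\frac{R_j(\ell_j)-1}{\ell_j}=\frac{e(\alpha_j,\beta_j)}{\sqrt{\alpha_j}}\ \text{ for admissible $j$}.
\end{equation}
In particular, $j$ is admissible if and only if $R_j(\ell_j)\ge1+\ell_j$. This has a useful consequence:
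\begin{equation}\label{EQ:easy}
\text{if $(j,\ell_j)$ is available at $\xi$ and $M_j(\ell_j,\xi)\le\xi$, then $s$ is sustainable.}
\end{equation}
Indeed, $j$ is admissible by \eqref{EQ:growth}, and the segment in question lies in $[\eta_j(\ell_j),\xi]\subset U$.

\begin{proof}[Proof of Proposition~\ref{PROP:closed}]
Let $j$ be admissible. Its full move is available at its own fixed point if and only if $\eta_j(\ell_j)R_j(\ell_j)\le1+\ell_j$. By \eqref{EQ:full} and \eqref{EQ:threshold}, this gives
\begin{equation}\label{EQ:stationary}
\eta_j(\ell_j)+(w_j-1)\ell_j\le1\quad\Longleftrightarrow\quad s\le D_j\bigl(f(\alpha_j,\beta_j)\bigr),
\end{equation}
and \eqref{EQ:single} follows from \eqref{EQ:easy}.

Suppose that cycle $1$ has the largest $\kappa_j$ and the smallest $\lambda_j$, and that $s$ is sustainable by means of $i$ and $\xi$. Then cycle $1$ is admissible, because $i$ is. For all positive $j$, we have $w_1\le w_j$, $\ell_1\le\ell_j$ and $\kappa_1\ell_1\ge\kappa_j\ell_j$. By \eqref{EQ:eta}, every point of $U$ is at least $\eta_1(\ell_1)$. Hence $\eta_1(\ell_1)\le\xi\le1-(w_1-1)\ell_1$, and \eqref{EQ:stationary} gives equality in \eqref{EQ:single}.

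For the example, take the full $2$-shift with $\varphi=1$ on $[0]$ and $\varphi=4$ on $[1]$. The metric is $e^{-S_k\varphi}$, where $k$ is the length of the common prefix. Let $\psi=4\log d(\cdot,0^\infty)+2\log d(\cdot,1^\infty)$, so that $\kappa_1=2$ and $\kappa_2=4$. Take $\alpha=1$ and $s=0.4\log(2)/\beta$, and let $\beta\to\infty$. Then $w_j\to1$ and
\[
(w_1-1)\ell_1\to0.4,\qquad(w_2-1)\ell_2\to0.8,\qquad\eta_1(\ell_1)\to1/\sqrt2,\qquad\eta_2(\ell_2)\to1/2 .
\]
By \eqref{EQ:stationary}, the right-hand side of \eqref{EQ:single} is smaller than $s$ for large $\beta$. On the other hand, $\eta_2(10)<0.55$ for large $\beta$, so the move $(2,10)$ shows that $[0.55,0.75]\subset U$. The full move of cycle $1$ is available at $\xi=0.55$, and $M_1(\ell_1,\xi)\to1/\sqrt2$. Hence $s$ is sustainable.
\end{proof}

\section{Lower bounds}

Fix $s\in(0,\delta)$. We produce a random sequence $\omega=\omega_0\omega_1\cdots\in\Sigma$ letter by letter, alternating between \emph{random} and \emph{prescribed} stretches. In a random stretch, the word $\wv$ written so far is continued by the letter $u$ with probability $\nu_0[\wv u]/\nu_0[\wv]$. A prescribed stretch consists of a connecting word of fixed length $N_0$, followed by an initial piece of a code of some $c\in Z$. The letters already written decide when a stretch ends and what is prescribed. We assume that only $O(\log n)$ stretches begin before position $n$. Let $\nu$ be the law of $\omega$, and let $x=\pi\omega$. Call a position $n$ \emph{open} if the $L_n=\lceil\log^2n\rceil$ positions starting at $n$ are random.

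\begin{lemma}\label{LEM:random}
\begin{enumerate}
\item We have $\log\nu[\omega_0\cdots\omega_{n-1}]\le\sum_{i<n,\ i\text{ random}}\chi(T^ix)+O(\log n)$.
\item Almost surely, for all large open $n$, all $i\le n$ and all $c\in Z^*$,
\[
z_i^c(x)\le S_{n-i}\varphi(T^ix)+O(\log^2n).
\]
\item Suppose that almost surely $\log\nu[\omega_0\cdots\omega_{n-1}]\le-sS_n\varphi(x)+o(n)$. Then every set that contains $x$ almost surely has Hausdorff dimension at least $s$. If the inequality holds along a subsequence, which may depend on $\omega$, the same is true for packing dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the Gibbs property, applied once to each random stretch.

(2) Condition on the first $n$ letters, and fix $i$ and $c$. If $K>\max\varphi$ and $n$ is large, then by (F1) the inequality $z_i^c>S_{n-i}\varphi(T^ix)+KL_n$ confines $T^nx$ to a single set of the form $V_{L_n}(\cdot)$. This leaves $O(1)$ possibilities for the next $L_n$ letters. Each of them is written by a random stretch with probability $O(e^{L_n\max\chi})$, and $\max\chi<0$. These bounds are summable over $i\le n$ and $n$, so the Borel--Cantelli lemma applies.

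(3) For $r=e^{-k}$, call two words of $\mc C_r$ neighbours if their images are within distance $r$. Each word has $O(1)$ neighbours. Hence the words $\wv$ that have a neighbour of mass larger than $k^2\nu[\wv]$ have total mass $O(k^{-2})$. Almost surely, $\nu(\pi^{-1}B(x,e^{-k}))=O(k^2)\,\nu[\wv]$ for all large $k$, where $\wv$ is the prefix of $\omega$ in $\mc C_{e^{-k}}$. The lengths of these prefixes have bounded gaps. So the lower, respectively upper, local dimension of $\nu\circ\pi^{-1}$ at $x$ is at least $s$, and the mass distribution principle applies.
\end{proof}

\begin{prop}\label{PROP:realize}
For every tame schedule, the set of $x\notin\mc D$ with
\[
-S_n\psi(x)=Q^\psi(t_n)+o(n^2)\qquad\text{and}\qquad G_{n,n}(x)=Q^\mu(t_n)+o(n^2)
\]
is non-empty. Its Hausdorff dimension is at least $s$ if $\limsup C(t)/t\le1$. Its packing dimension is at least $s$ if $\liminf C(t)/t\le1$.
\end{prop}

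\begin{proof}
The letters already written determine the clock up to $O(1)$. For large $k$, we prescribe a code of a point of $Z\cap O_{j_k}$ while the clock is in $[a_k+\sqrt{a_k},b_k)$. All other positions are random. If this prescribed stretch ends at position $i_1$, then $i_1$ is open. By Lemma~\ref{LEM:random}(2), almost surely all depths are finite, and large positions $i$ fall into three classes.
\begin{itemize}
\item If $i$ is open, all its depths are $O(\log^2i)$.
\item Let $i$ lie in the $k$-th prescribed stretch, after the connecting word. Then $T^ix\in V_{i_1-i}(c)$ for some $c\in O_{j_k}$, so \eqref{EQ:depth} holds with an error $O(\log^2b_k)$. The other depths are $O(1)$ unless $i_1-i=O(1)$, and in that case they are $O(\log^2b_k)$.
\item For each $k$, there remain $O(\log^2a_k)$ positions around the beginning of the $k$-th prescribed stretch. Their depths are $O(b_k)$.
\end{itemize}
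Summing as in \eqref{EQ:run}, we obtain both asymptotics for the shortened blocks, with an error $O(n^{5/4}\log^2n)$. The shortening changes $Q^\psi(t)$ and $Q^\mu(t)$ by $O(\sum_{a_k\le t}b_k\sqrt{a_k})=O(t^{7/4})$.

The sum of $\chi$ over the prescribed positions below $n$ is $-qC(t_n)+o(n)$. Lemma~\ref{LEM:random}(1) therefore gives
\[
\log\nu[\omega_0\cdots\omega_{n-1}]\le-sS_n\varphi(x)+q\bigl(C(t_n)-t_n\bigr)+o(n),
\]
and Lemma~\ref{LEM:random}(3) finishes the proof.
\end{proof}

\begin{coro}\label{COR:lower}
All pairs listed in Theorem~\ref{THM:measure} occur. The lower bounds in Theorems~\ref{THM:measure}, \ref{THM:Hausdorff} and~\ref{THM:packing}{\rm(1),(2)} hold.
\end{coro}

\begin{proof}
It suffices to treat a single pair $(\alpha,\beta)$ and to find suitable tame schedules. For Theorem~\ref{THM:measure}, apply Lemma~\ref{LEM:pattern} to a cycle with $\kappa_j=\kappa$ and to $(A,B)=(\alpha/(\kappa-\alpha),\beta/\kappa)$. For Theorem~\ref{THM:packing}(1), apply it to an admissible cycle and to $(A,B)=(\alpha_j,\beta_j)$. In both cases, \eqref{EQ:threshold} and Proposition~\ref{PROP:realize} give the claim.

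Next, let $\alpha\le0\le\beta$. If $\beta>0$, we use blocks of a positive type $j$ with $b_k=(1+\min\{k,L\})a_k$. Here $L$ is given by Lemma~\ref{LEM:peak} for $a=1$ and $Q_0=0$, and $L=\infty$ if $\beta=\infty$. If $\alpha<0$, we use the corresponding blocks for $-\psi$ and $-\alpha$. If both kinds are present we alternate them, and we put $a_{k+1}=kb_k$. Then $Q(a_k)/a_k^2\to0$, so $Q^\psi(t)/t^2$ has lower limit $\alpha$ and upper limit $\beta$. Also $C(a_k)/a_k\to0$, which gives Theorem~\ref{THM:packing}(2). For finite $\beta$, we have $C(b_k)/b_k\to w_jL/(1+L)=w_j\sqrt{\beta_j}$ along the blocks of type $j$, and likewise for the other kind. By \eqref{EQ:threshold}, this gives $\dim_HE(\alpha,\beta)\ge H(\alpha,\beta)$.

By symmetry, it remains to consider Theorem~\ref{THM:Hausdorff} for $0<\alpha\le\beta<\infty$. Let $s_0$ be sustainable by means of $i$ and $\xi$, with segment $I$, and let $s<s_0$. Passing from $s_0$ to $s$ strictly decreases every $w_j$. So each point of $I$ is strictly lowered by a move that is available in a neighbourhood of it. By compactness, there is $\eps>0$ such that each point of $I$ is lowered by at least $\eps$ by an available move. Starting at $\xi$, perform the full move of cycle $i$. As long as the current value exceeds $\xi$, it lies in $I$, and we lower it by at least $\eps$. This gives a finite list of available moves that leads from $\xi$ to a value at most $\xi$. By monotonicity, the list can be repeated forever, and all moves stay available.

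Let $(j_k,l_k)$ be the resulting periodic sequence of moves. Put $a_1=1$, $b_k=(1+l_k)a_k$ and $a_{k+1}=R_{j_k}(l_k)a_k$. By \eqref{EQ:growth} and the admissibility of $i$, we have $a_{k+1}\ge b_k$, so this is a tame schedule. It satisfies $Q(a_k)+\alpha=\alpha a_k^2$ and $Q(b_k)+\alpha\ge\alpha b_k^2$. Since $Q^\psi(t)-\alpha t^2$ is concave on blocks, the lower limit of $Q^\psi(t)/t^2$ is $\alpha$. By Lemma~\ref{LEM:peak}, the upper limit is $\beta$. Finally, the numbers $\xi_k=(C(a_k)+\xi)/a_k$ satisfy $\xi_1=\xi$ and $\xi_{k+1}=M_{j_k}(l_k,\xi_k)$. Availability means that $C(b_k)+\xi\le b_k$. Hence $C(t)\le t$ for all $t$, and $\dim_HE(\alpha,\beta)\ge s$.
\end{proof}

If there is no cycle, large Birkhoff sums have to come from very deep visits to $Z$.

\begin{proof}[Proof of Theorem~\ref{THM:packing}{\rm(3)}]
By part (2), we may assume that $\beta>0$ and that there is no cycle. Fix $c\in Z$ and put $n_k=2^{4^k}$. For large $k$, a prescribed stretch begins at position $n_k$. Let $x_k$ be the point coded by the first $n_k$ letters, a connecting word and a complete code of $c$. For $n\ge n_k+N_0$, let
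\[
g_k(n)=\max_{n_k/2\le m\le n}G_{m,n}(x_k)/m^2 .
\]
By Lemma~\ref{LEM:nonperiodic}, $g_k(n_k+N_0)\to0$ uniformly as $k\to\infty$. By \eqref{EQ:G}, $g_k(n+1)\le g_k(n)+O(1/n_k)$. The visit to $c$ alone gives $g_k(n)\ge\gamma_c(\min\varphi)(n-n_k-N_0)/(n_k+N_0+1)^2$. Hence the first $n=n_k'$ with $g_k(n)\ge\min\{\beta,k\}$ satisfies $n_k'=O(kn_k^2)$, and $g_k(n_k')\to\beta$. We prescribe the code of $x_k$ up to position $n_k'$ and leave the positions in $[n_k',n_{k+1})$ random.

Let $n_k/2\le m\le n_k'$. Since $n_k'$ is open, Lemma~\ref{LEM:random}(2) and \eqref{EQ:G} show that almost surely $-S_m\psi(x)=G_{m,n_k'}(x_k)+O(m\log^2n_k)$. Every other large $m$ is open, so that $-S_m\psi(x)=G_{m,m}(x)+O(m\log^2m)=o(m^2)$. Thus $x\in E(0,\beta)$ almost surely. Only $o(n_k)$ positions below $n_k$ are prescribed. Parts (1) and (3) of Lemma~\ref{LEM:random} now give $\dim_PE(0,\beta)\ge s$ for every $s<\delta$.
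\end{proof}

\begin{remark}\label{REM:signs}
This fails for orders of mixed sign. Let $c$ be non-periodic and $\psi=\log d(\cdot,c)-2\log d(\cdot,Tc)$. Since $z_{i+1}^{Tc}\ge z_i^c-O(1)$, we have $-S_n\psi\le z_{n-1}^c-\sum_{i<n-1}z_i^c+O(n)$. If $-S_n\psi(x)\ge\eps n^2$ for a large $n$, then $z^c_{n-1}\ge\eps n^2-O(n)$ and $z_n^c=O(1)$. It follows that $-S_{n+1}\psi(x)\le-\eps n^2+O(n)$. Thus $E(0,\beta)$ is empty for all $\beta>0$.
\end{remark}

\section{Upper bounds}

Again, fix $s\in(0,\delta)$. A \emph{marking} of $x$ up to time $n$ is a family of at most $n^{2/3}$ disjoint integer intervals $[i,i+l)\subset[0,n)$, each with $T^ix\in V_l(c)$ for some $c\in Z^*$. Its weight is the sum of $(\tau+s\varphi/q)(T^ix)$ over all marked times $i$. Let $W_n(x)$ be the largest weight of a marking. Marking the runs that form the schedule of $x\notin\mc D$ gives
\begin{equation}\label{EQ:W}
W_n(x)\ge C(t_n)-o(n).
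\end{equation}

\begin{lemma}\label{LEM:cover}
We have
\[
\dim_H\Bigl\{\limsup_{n\to\infty}\frac{W_n}{t_n}>1\Bigr\}\le s,\qquad
\dim_P\Bigl\{\liminf_{n\to\infty}\frac{W_n}{t_n}>1\Bigr\}\le s.
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $\mc W_n$ be the set of words $\wv$ of length $n$ such that $\cyl\wv$ contains a point $x$ with $W_n(x)\ge t_n+\eps n$. For such a point and an optimal marking,
\[
-sS_n\varphi(x)=\sum_{i\text{ unmarked}}\chi(T^ix)+q\bigl(t_n-W_n(x)\bigr)\le\sum_{i\text{ unmarked}}\chi(T^ix)-q\eps n .
\]
There are $e^{o(n)}$ choices for the marked intervals and their points $c$. Given these, there are $O(1)$ possibilities for each marked subword. For each unmarked interval, the sum of $\exp(\sum\chi)$ over all possible subwords is $O(1)$, by the Gibbs property. Therefore
\[
\sum_n\sum_{\wv\in\mc W_n}(\diam\cyl\wv)^s\le\sum_ne^{-q\eps n+o(n)}<\infty .
\]
So the points with $W_n\ge t_n+\eps n$ for infinitely many $n$ form a set of Hausdorff dimension at most $s$. For small $r$, the points that satisfy this inequality for all $n\ge n_0$ are covered by the sets $\cyl\wv$ with $\wv\in\mc C_r\cap\bigcup_n\mc W_n$. There are $O(r^{-s})$ of these, so the upper box dimension is at most $s$. Now take countable unions over $\eps$ and $n_0$.
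\end{proof}

It remains to bound the cost from below. We start with measures.

\begin{prop}\label{PROP:upper-mu}
Let $\tau=\varphi$, and let all $\kappa_j$ be positive. Suppose that $Q^\mu(t)/(\kappa t^2)$ has lower limit $\alpha$ and upper limit $B$ for some schedule. Then $\alpha\le1/2$, and $A=\alpha/(1-\alpha)$ satisfies $(A,B)\in\Delta$. Moreover, with $w=\delta/(\delta-s)$,
\[
\limsup_{t\to\infty}\frac{C(t)}t\ge w\bigl(1-f(A,B)\bigr),\qquad\liminf_{t\to\infty}\frac{C(t)}t\ge w\bigl(1-f^*(A,B)\bigr).
\]
\end{prop}

\begin{proof}
Normalize $\kappa=1$, so that $Q^\mu(t)\le t^2$. If $t$ is free, then $Q^\mu(t+v)\le Q(t)+v^2$ for $v\ge0$. Put $F=Q(t)/t^2$ and $v=Ft$. This gives $\alpha\le F/(1+F)+o(1)$. Hence $\alpha\le1/2$, and $Q(t)/t^2$ has lower limit at least $A$ along free times. Its upper limit along free times is $B$, because on each block $Q^\mu(t)/t^2$ is largest at an endpoint. Thus $(A,B)\in\Delta$.

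For $B=0$ there is nothing more to prove. Otherwise, Lemma~\ref{LEM:block} applies to all late blocks, whatever their type, with parameters arbitrarily close to $(A,B)$. Summing over the blocks, we get $C(t)\ge(w/e(A,B)-o(1))\,y(t)$ at free times. This gives both estimates along free times. Since $C(t)/t$ increases on blocks, they hold in general.
\end{proof}

For Birkhoff sums, the upper limit is attained inside a block, and the types interact.

\begin{prop}\label{PROP:upper-H}
Let $\tau=1$. Suppose that $Q^\psi(t)/t^2$ has finite lower and upper limits $\alpha$ and $\beta>0$ for some schedule, and that $\limsup C(t)/t\le1$. Then $s\le H(\max\{\alpha,0\},\beta)$.
\end{prop}

\begin{proof}
\emph{Step 1: a limiting peak block.} Since $\beta>0$, we have $\bar\kappa=\max_j\kappa_j>0$. If $t$ is free, then $Q(t)\le Q^\psi(t-v)+\bar\kappa v^2$ for $0\le v\le t$. The choice $v=\beta t/(\beta+\bar\kappa)$ gives
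\[
Q(t)/t^2\le\bar\kappa\beta/(\bar\kappa+\beta)+o(1),
\]
which is bounded away from $\beta$. On blocks that are not of positive type, $Q^\psi$ does not increase. So the upper limit is approached inside a sequence of blocks of one positive type $i$. Rescale them to begin at time $1$. Their lengths are bounded by Lemma~\ref{LEM:peak}. Along a subsequence, the lengths converge to some $\ell$, and the initial values of $Q$ and $C$ converge to some $Q_0\in[\alpha,\beta)$ and $C_0$. By Lemma~\ref{LEM:peak} and the assumption on the cost,
\begin{equation}\label{EQ:limit}
\kappa_i\ell=\beta+\sqrt{(\beta+\kappa_i)(\beta-Q_0)},\qquad C_0+(w_i-1)\ell\le1 .
\end{equation}

\emph{Step 2: the case $\alpha\le0$.} Assume that $s>H(0,\beta)$. By \eqref{EQ:threshold}, $w_j\sqrt{\beta_j}>1$ for all positive $j$, and in particular $w_j>\sqrt{\kappa_j/\beta}$. A block of positive type $j$ increases $y$ by at most $\sqrt{\kappa_j}$ times its length, and other blocks do not increase $y$. Hence $C\ge y/\sqrt\beta$ at free times. With $\zeta=\sqrt{\max\{Q_0,0\}/\beta}<1$, this gives $C_0\ge\zeta$, so $(w_i-1)\ell\le1-\zeta$. Let $L$ be as in Lemma~\ref{LEM:peak} for type $i$, starting time $1$ and initial value $0$. Since $\sqrt{1-\zeta^2}\ge1-\zeta$, \eqref{EQ:limit} shows that $\ell\ge(1-\zeta)L$. Thus $(w_i-1)L\le1$, that is, $w_i\sqrt{\beta_i}=w_iL/(1+L)\le1$. This is a contradiction.

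\emph{Step 3: the load.} From now on let $\alpha>0$. We show that $s$ is sustainable. At large free times, define the \emph{load} $\xi(t)=\sqrt\alpha\,C(t)/y(t)$. Let $\xi_-$ and $\xi_+$ be its lower and upper limit, so that $\sqrt{\alpha/\bar\kappa}\le\xi_-\le\xi_+\le1$. The load is constant between blocks, and only blocks of positive type can lower it. Rescale a late block $[a,b)$ of positive type $j$ so that $Q(a)=\alpha$, and let $l$ be its new length. By \eqref{EQ:length} and the assumption on the cost,
\begin{equation}\label{EQ:almost}
l\le\ell_j+o(1),\qquad\xi(a)+(w_j-1)l\le1+o(1),\qquad\xi(b)=M_j(l,\xi(a)).
\end{equation}
We rescale the limiting block of Step 1 in the same way, and again call its length $\ell$. It begins at a time $a\le1$ with a load $\xi_0$ and ends with the load $\xi_1=M_i(\ell,\xi_0)$. Both loads lie in $[\xi_-,\xi_+]$, and
\begin{equation}\label{EQ:limit2}
\kappa_i\ell=\beta a+\sqrt{(\beta+\kappa_i)(\beta a^2-\alpha)},\qquad\xi_0+(w_i-1)\ell\le a .
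\end{equation}
In particular, $0<\ell\le\ell_i$. By Lemma~\ref{LEM:peak}, the ratio $Q/t^2$ equals $\kappa_i\beta_i$ at the end of this block. This value is at least $\alpha$, so $i$ is admissible.

We claim that $[\xi_-,\xi_+]\subset U$. If $\xi_-=\xi_+$, this is shown by the move $(i,\ell)$. Otherwise, let $\xi\in(\xi_-,\xi_+)$. Infinitely many blocks of one positive type $j$ start with a load above $\xi$ and end with a load at most $\xi$. They satisfy $M_j(l,\xi)\le\xi$, so their rescaled lengths $l$ are bounded away from $0$. By \eqref{EQ:almost}, a limit of these lengths is a move which shows that $\xi\in U$. The claim follows because $U$ is closed.

\emph{Step 4: passing to the full move.} Choose $j$ such that the longest move $(j,l)$ available at $\xi_-$ satisfies $M_j(l,\xi_-)\le\xi_-$. If it is full, we are done by \eqref{EQ:easy}. Otherwise $\xi_-+w_jl=1+l$. Lemma~\ref{LEM:peak} gives $\alpha R_j(l)^2\le\beta(1+l)^2$, and therefore
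\[
\xi_0\ge\xi_-\ge\frac{1+l}{R_j(l)}\ge\sqrt{\alpha/\beta}.
\]
Put $u=w_i-1$. By \eqref{EQ:limit2}, $\beta a^2-\alpha\ge\beta(a^2-\xi_0^2)\ge2\beta\xi_0u\ell$, and hence
\[
(\kappa_i\ell-\beta\xi_0)^2\ge(\kappa_i\ell-\beta a)^2\ge2\beta\xi_0u\,\kappa_i\ell .
\]
As $0<\kappa_i\ell-\beta\xi_0\le\kappa_i\ell$, we obtain $\kappa_i\ell\ge(1+2u)\beta\xi_0$, and so $\kappa_i\ell\xi_0\ge w_i\alpha$. The derivative of $l\mapsto M_i(l,\xi_0)$ has the sign of $w_i\alpha-\kappa_il\xi_0$. This function therefore decreases on $[\ell,\infty)$. With \eqref{EQ:limit2}, Lemma~\ref{LEM:peak} and \eqref{EQ:full}, we get
\[
M_i(\ell_i,\xi_0)\le\xi_1\le\frac{a+\ell}{R_i(\ell)}=\sqrt{\frac{\alpha_i}{\beta_i}}=\frac{1+\ell_i}{R_i(\ell_i)} .
\]
The inequality between the outer terms says that the full move of cycle $i$ is available at $\xi_0$. If it does not increase $\xi_0$, we are done by \eqref{EQ:easy}. If it does, the segment from $\xi_0$ to $M_i(\ell_i,\xi_0)$ lies in $[\xi_-,\xi_+]\subset U$.
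\end{proof}

The set $\mc N$ cannot be discarded for packing dimension, as Theorem~\ref{THM:packing}(3) shows. Instead, we use that a very deep visit to $Z^*$ determines the orbit for a long time.

\begin{prop}\label{PROP:upper-P}
Let $\tau=1$, $\alpha>0$ and $x\in E(\alpha,\beta)$. If $s>D_j(f^*(\alpha_j,\beta_j))$ for all admissible $j$, then $\liminf W_n(x)/n>1$.
\end{prop}

\begin{proof}
For positive $j$, put $e_j=\sqrt\alpha\,(R_j(\ell_j)-1)/\ell_j$ if $\beta<\infty$, and $e_j=\sqrt{\kappa_j}$ if $\beta=\infty$. If $j$ is admissible, then $\sqrt\alpha/e_j=1-f^*(\alpha_j,\beta_j)$, by \eqref{EQ:full} or by $e(\cdot,1)=1$. If it is not, then $e_j<\sqrt\alpha$. In both cases $w_j\sqrt\alpha>e_j$. Choose $\alpha'\in(0,\alpha)$, $\beta'>\beta$ (with $\beta'=\infty$ if $\beta=\infty$) and $\eps>0$ such that
\[
w_j\sqrt{\alpha'}\ge(1+\eps)e_j',\qquad s\varphi/q\ge\eps,
\]
where $e_j'$ is formed with $(\alpha',\beta')$. Since $(R_j(l)-1)/l$ increases in $l$, \eqref{EQ:length} shows that a block of positive type on which $\alpha't^2\le Q^\psi\le\beta't^2$ increases $y$ by at most $e_j'$ times its length. Hence
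\begin{equation}\label{EQ:gain}
C(b)-C(a)\ge(1+\eps)\bigl(y(b)-y(a)\bigr)/\sqrt{\alpha'}
\end{equation}
for such a block. This also holds for all blocks that are not of positive type, and for all blocks if $\beta'=\infty$.

Fix $K>\max\varphi$ and a small $\theta>0$, and let $n$ be large. Let $m$ be the first time $i<n$ with $z_i^c(x)>Kn$ for some $c\in Z^*$, and let $m=n$ if there is none. In the first case $T^mx\in V_n(c)$, so $[m,n)$ can be marked. Let $m'$ be the last free time in $[0,m]$ for the schedule of $x$. Then $[m',m)$ is empty or part of a run, so it can be marked as well. Together with the blocks before $m'$, this gives
\[
W_n(x)\ge C(m')+(1+\eps)(n-m')-o(n).
\]
It thus suffices to prove that $C(m')\ge(1+\eps)m'-O(\theta n)$, with a constant independent of $\theta$. We may assume that $m'>\theta n$.

By Proposition~\ref{PROP:model} and $x\in E(\alpha,\beta)$, we have $\alpha't^2\le Q^\psi(t)\le\beta't^2$ on $[\theta n,m]$ for large $n$. Let $t^*=0$ if $\beta'=\infty$. Otherwise, let $t^*$ be the first free time in $[\theta n,m']$. Then $y(t^*)=O(\theta n)$. Indeed, if $\theta n$ lies in a block of positive type, Lemma~\ref{LEM:peak} applied to the rest of this block gives $t^*=O(\theta n)$. If it does not, then $Q(t^*)\le Q^\psi(\theta n)$. We now sum \eqref{EQ:gain} over the blocks in $[t^*,m']$ and use $y(m')\ge\sqrt{\alpha'}\,m'$. This gives the required estimate.
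\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:measure}]
If there is no cycle, the claim follows from Lemmas~\ref{LEM:measure} and~\ref{LEM:nonperiodic}. Otherwise, Proposition~\ref{PROP:upper-mu} shows that only the listed pairs occur. Let $s<\delta$ exceed the claimed Hausdorff dimension. Then Proposition~\ref{PROP:upper-mu}, \eqref{EQ:threshold} and \eqref{EQ:W} give $\limsup W_n/t_n>1$ on $E_\mu(S)$, so $\dim_HE_\mu(S)\le s$ by Lemma~\ref{LEM:cover}. The same argument with lower limits bounds the packing dimension. The remaining assertions are contained in Corollary~\ref{COR:lower}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{THM:Hausdorff} and~\ref{THM:packing}]
The lower bounds are Corollary~\ref{COR:lower} and the proof that follows it. Let $\sup_SH<s<\delta$ and $x\in E(S)\setminus\mc N$. Proposition~\ref{PROP:upper-H}, applied to $\psi$ or to $-\psi$, shows that the schedule of $x$ has $\limsup C(t)/t>1$. By \eqref{EQ:W}, Lemma~\ref{LEM:cover} and $\dim_H\mc N=0$, we get $\dim_HE(S)\le s$. The upper bound in Theorem~\ref{THM:packing}(1) follows from Proposition~\ref{PROP:upper-P} and Lemma~\ref{LEM:cover}.
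\end{proof}

\end{document}
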